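\documentclass[preprint,onecolumn,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Inertia of the partial transposition on bi-partite systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal number of negative eigenvalues of the partial transposition
$\rho^T$ is known, but the numbers of positive and negative eigenvalues that
can occur together have been listed only for qubit-qudit and other small
systems. Here they are determined in all dimensions. There is a state with
reduced states of ranks $m$ and $n$ whose partial transposition has $p$
positive and $q$ negative eigenvalues if and only if $p\geq\max(m,n)$,
$p+q\leq mn$ and $q\leq(p-m)(p-n)$. On $C^M\otimes C^N$ with $M\leq N$,
entanglement witnesses have exactly $\binom M2(N-1)^2+\binom M3$ different
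inertias, and each of them is realized by some $\rho^T$. We also determine the
inertias of Schmidt number witnesses and of multipartite witnesses.
\end{abstract}
\pacs{03.67.Mn, 03.65.Ud, 03.67.-a}
\maketitle

\section{Introduction}

Deciding whether a mixed state is entangled is a basic task of quantum
information theory, and partial transposition (PT) is the standard test for
it. A single negative eigenvalue of $\rho^T$ proves that $\rho$ is entangled
\cite{peres,horo}, and the sum of the negative eigenvalues gives a computable
measure of entanglement \cite{vidal}. In that case $\rho^T$ is itself an
entanglement witness, that is, a Hermitian operator which has a negative
eigenvalue and a nonnegative expectation value in every product vector. So it
is natural to ask which signs the eigenvalues of $\rho^T$ can have.

Let $\rho$ act on $C^M\otimes C^N$, and let $\rho^T$ have $p$ positive and $q$
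negative eigenvalues. Han, Ren, Wu and Guo \cite{han} proved
$q\leq MN-\max(M,N)$ and conjectured $q\leq N(N-1)/2$ for $M=N$. The
conjecture turned out to be false. The correct bound is
\begin{equation}
q\leq(M-1)(N-1). \label{old}
\end{equation}
It holds for all witnesses \cite{sarbicki,kribs,rana}, and Johnston
\cite{johnston} showed that some $\rho^T$ attains it.

Attention then moved to the inertia, the triple of the numbers of negative,
zero and positive eigenvalues. It carries the same information as the pair
$(p,q)$, which we call the signature. Shen, Chen and Zhao \cite{shen} found the
$(N-1)^2$ signatures of $\rho^T$ with $q\geq1$ in the $2\times N$ system, and
showed that $q\geq1$ implies $p\geq3$ in all dimensions. The $3\times3$ system
was treated by Feng {\it et al.} \cite{feng} and completed by Liang
{\it et al.} \cite{liang}, who also examined the $3\times4$ system. The sizes
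of the eigenvalues are studied in \cite{patterson,jiang,wang}. To our
knowledge, the possible signatures have not been found for general $M$ and
$N$.

In this paper we solve this problem in a finer form, in which the ranks $m$
and $n$ of the two reduced states are prescribed too. The main result is the
inequality
\begin{equation}
q\leq(p-m)(p-n). \label{new}
\end{equation}
Together with $p\geq\max(m,n)$ and $p+q\leq mn$, it is the only restriction
(Theorem 1). Next we list the signatures of all witnesses on $C^M\otimes C^N$,
and find that each is already the signature of some $\rho^T$ (Theorem 2).
In Sec.~III we solve the same problem for Schmidt number witnesses and for
multipartite witnesses (Theorems 3 and 4). A summary closes the paper.

\section{The numbers of positive and negative eigenvalues of $\rho^T$}

The PT acts on the first particle, and basis vectors are numbered from $0$.
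We write $\ket{x,y}$ for $x\otimes y$ and $\bar x$ for the complex conjugate
of $x$, so that
\begin{equation}
\bra{x,y}\rho^T\ket{u,v}=\bra{\bar u,y}\rho\ket{\bar x,v}. \label{pt}
\end{equation}
The reduced states are $\rho_1$ and $\rho_2$.

We need two textbook facts of complex algebraic geometry \cite{mumford,harris}.
A {\it homogeneous map} is a map between complex vector spaces whose components
are homogeneous polynomials of one positive degree. An {\it algebraic cone} is
the common zero set of some homogeneous polynomials.

(F1) The closure, in the ordinary topology, of the image of a homogeneous map
$\Phi$ is an algebraic cone. Its dimension is the maximum over $z$ of the rank
of the differential $d\Phi_z$.

(F2) Let $Y\subseteq C^r$ be an algebraic cone, possibly reducible. There is a
$q$-dimensional subspace that meets $Y$ only in $0$ if and only if
$q\leq r-\dim Y$.

The bound (\ref{old}) is (F2) for the cone of product vectors. Our first lemma
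makes the same count after the kernel has been projected out.

{\it Lemma 1}: Let $W$ be a Hermitian operator with $p$ positive eigenvalues,
and let $\Phi$ be a homogeneous map with $\bra{\Phi(z)}W\ket{\Phi(z)}\geq0$ for
all $z$. Then $\rank(W\,d\Phi_z)\leq p$ for all $z$.

{\it Proof}: Let $(p,q)$ be the signature of $W$, let $P$ be the orthogonal
projector onto $\ran W$, and let $Y\subseteq\ran W$ be the closure of the image
of $P\Phi$. Since $W=PWP$, we have $\bra yW\ket y\geq0$ for all $y\in Y$. So
the $q$-dimensional negative eigenspace of $W$ meets $Y$ only in $0$. By (F2)
with $r=p+q$ we get $\dim Y\leq p$. By (F1),
$\rank(W\,d\Phi_z)=\rank(P\,d\Phi_z)\leq p$.

Q. E. D.

The second lemma is a classical observation on linear spaces of matrices,
which goes back to Flanders \cite{flanders}.

{\it Lemma 2}: Let the matrix $A_z$ depend linearly on a complex vector $z$.
The points $z$ where its rank is maximal form an open dense set. At such a
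point,
\begin{equation}
A_{z'}(\ker A_z)\subseteq\ran A_z\quad\text{for all }z'.
\end{equation}

{\it Proof}: Let $r$ be the maximal rank. It is attained exactly where some
$r\times r$ minor is nonzero, which gives the first claim. Let
$A_zv_1,\dots,A_zv_r$ be independent, and suppose that $A_zw=0$ and
$A_{z'}w\notin\ran A_z$. For small $t\neq0$ the $r+1$ vectors $A_{z+tz'}v_i$
and $A_{z'}w=t^{-1}A_{z+tz'}w$ are independent. This contradicts the maximality
of $r$.

Q. E. D.

The third lemma supplies the examples.

{\it Lemma 3}: Let $a,b\geq1$, $p\geq a+b-1$, $q\geq0$ and $p+q\leq ab$. Then
there is a positive definite operator $\sigma$ on $C^a\otimes C^b$ such that
$\sigma^T$ has signature $(p,q)$.

{\it Proof}: Put
\begin{equation}
H=\sum_{s=0}^{a+b-2}s!\,\ket{h_s}\bra{h_s},\qquad
\ket{h_s}=\sum_{i+j=s}\ket{i,j}.
\end{equation}
Then $H\geq0$ and $\rank H=a+b-1$. With the Gaussian measure
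$d\gamma=\pi^{-1}e^{-|z|^2}d^2z$ on the complex plane,
\begin{equation}
\bra{i,j}H\ket{k,l}=(i+j)!\,\delta_{i+j,k+l}
=\int\bar z^{\,i+j}z^{k+l}\,d\gamma .
\end{equation}
The PT exchanges $i$ and $k$. So for $\ket\psi=\sum\psi_{kl}\ket{k,l}\neq0$,
\begin{equation}
\bra\psi H^T\ket\psi=\int\Big|\sum_{k,l}\psi_{kl}\,\bar z^kz^l\Big|^2d\gamma>0,
\end{equation}
because the functions $\bar z^kz^l$ are linearly independent. Let $\lambda>0$
be the smallest eigenvalue of $H^T$.

Since $p+q\leq ab$, there is a Hermitian operator $Z$ supported on $\ker H$
whose nonzero eigenvalues are $+1$, taken $p-(a+b-1)$ times, and $-1$, taken
$q$ times. The PT preserves the Hilbert-Schmidt norm, so the operator norm of
$Z^T$ is less than $\sqrt{ab}$. Hence
\begin{equation}
\sigma=H^T+\frac{\lambda}{\sqrt{ab}}\,Z^T
\end{equation}
is positive definite, and $\sigma^T=H+\lambda Z/\sqrt{ab}$ has signature
$(p,q)$.

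Q. E. D.

The kernel of $H$ is the completely entangled subspace of \cite{partha}, which
Johnston \cite{johnston} used to attain (\ref{old}). Below we enlarge the
examples by adding product states, as was done in \cite{shen}. We can now
prove the main result.

{\it Theorem 1}: Let $m,n\geq1$ and $p,q\geq0$ be integers. There is a
bi-partite state $\rho$ with $\rank\rho_1=m$ and $\rank\rho_2=n$ such that
$\rho^T$ has signature $(p,q)$ if and only if
\begin{equation}
p\geq\max(m,n),\qquad p+q\leq mn,\qquad q\leq(p-m)(p-n). \label{main}
\end{equation}

{\it Proof}: We start with necessity. Local unitaries do not change the
spectrum of $\rho^T$. After applying them and deleting zero rows and columns,
we may assume that $\rho$ acts on $C^m\otimes C^n$ and that $\rho_1$ and
$\rho_2$ are positive definite. In particular $p+q\leq mn$. Put $W=\rho^T$. For
$x\in C^m$ and $y\in C^n$ define linear maps on $C^m$, $C^n$ and
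$C^m\oplus C^n$ by
\begin{equation}
A_yu=W\ket{u,y},\qquad B_xv=W\ket{x,v},\qquad J_{x,y}(u,v)=A_yu+B_xv.
\label{maps}
\end{equation}
They depend linearly on $(x,y)$. By Lemma 2 we can fix $(x,y)$ so that all
three have maximal rank. Write $J=J_{x,y}$ and $\ell=\rank J$.

{\it Step 1: $A_y$ and $B_x$ are injective.} Suppose $B_xw=0$. By (\ref{pt}),
$\bra{\bar x,w}\rho\ket{\bar x,w}=0$, and $\rho\geq0$ gives
$\rho\ket{\bar x,w}=0$. Let $u\in C^m$ be arbitrary. By Lemma 2, $B_uw=B_xv$
for some $v$, that is, $W\ket{u,w}=W\ket{x,v}$. Therefore
\begin{equation}
\bra{\bar u,w}\rho\ket{\bar u,w}=\bra{u,w}W\ket{u,w}
=\bra{u,w}W\ket{x,v}=\bra{\bar x,w}\rho\ket{\bar u,v}=0.
\end{equation}
Summing over an orthonormal basis of vectors $u$ gives $\bra w\rho_2\ket w=0$,
so $w=0$.

Likewise, if $A_yw=0$ then $\rho\ket{\bar w,y}=0$. For every $v$ there is a $u$
with $W\ket{w,v}=W\ket{u,y}$, and
\begin{equation}
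\bra{\bar w,v}\rho\ket{\bar w,v}=\bra{w,v}W\ket{u,y}
=\bra{\bar u,v}\rho\ket{\bar w,y}=0.
\end{equation}
Hence $\bra{\bar w}\rho_1\ket{\bar w}=0$ and $w=0$.

{\it Step 2: the size of $\ell$.} Step 1 gives $\ell\geq\max(m,n)$. By
(\ref{pt}), $W$ is nonnegative on the image of $\Phi(x,y)=x\otimes y$, and
$J=W\,d\Phi_{(x,y)}$. So Lemma 1 gives
\begin{equation}
\ell\leq p. \label{lp}
\end{equation}

{\it Step 3: the rank of $W$.} Let $E_1\subseteq C^m$ and $E_2\subseteq C^n$ be
the projections of $\ker J$ onto the two summands. For $(e_1,e_2)\in\ker J$ and
arbitrary $u$ and $v$, Lemma 2 shows that
\begin{equation}
W\ket{e_1,v}=J_{0,v}(e_1,e_2)\in\ran J,\qquad
W\ket{u,e_2}=J_{u,0}(e_1,e_2)\in\ran J.
\end{equation}
So $W$ maps $E_1\otimes C^n+C^m\otimes E_2$ into $\ran J$. The orthogonal
complement of this subspace is $E_1^\perp\otimes E_2^\perp$. Hence
$p+q=\rank W\leq\ell+\dim(E_1^\perp\otimes E_2^\perp)$, and with (\ref{lp}) we
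get
\begin{equation}
q\leq(m-\dim E_1)(n-\dim E_2). \label{key}
\end{equation}
By Step 1, $\ker J$ contains no nonzero vector of the form $(u,0)$ or $(0,v)$.
So $\dim E_1=\dim E_2=\dim\ker J=m+n-\ell$. Using $\max(m,n)\leq\ell\leq p$, we
conclude that
\begin{equation}
q\leq(\ell-n)(\ell-m)\leq(p-n)(p-m).
\end{equation}
This proves (\ref{main}).

For sufficiency, assume (\ref{main}). If $p\geq m+n-1$, we take $\sigma$ from
Lemma 3 with $a=m$ and $b=n$, and normalize it. Otherwise put
\begin{equation}
c=m+n-1-p>0,\qquad a=m-c=p-n+1,\qquad b=n-c=p-m+1.
\end{equation}
Then $a,b\geq1$, $p-c=a+b-1$ and $q\leq(a-1)(b-1)$. So Lemma 3 gives a positive
definite $\sigma$ on $C^a\otimes C^b\subseteq C^m\otimes C^n$ such that
$\sigma^T$ has signature $(p-c,q)$. Let
\begin{equation}
\rho\propto\sigma+\sum_{i=0}^{c-1}\ket{a+i,b+i}\bra{a+i,b+i}.
\end{equation}
Its reduced states have ranks $m$ and $n$. The added projectors are fixed by
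the PT and are orthogonal to $C^a\otimes C^b$, so $\rho^T$ has signature
$(p,q)$.

Q. E. D.

Theorem 1 contains (\ref{old}): use the second inequality in (\ref{main}) when
$p\geq m+n-1$ and the third one otherwise. For $q=0$ it reduces to the known
fact that a state with positive PT has rank at least $\max(m,n)$ \cite{hstt}.
In geometric language, Step 3 estimates the second fundamental form
\cite{griffiths} of the image of the product vectors under $W$.

Only Step 1 needed the full strength of $\rho\geq0$. The inequalities
(\ref{lp}) and (\ref{key}) hold for every witness, and they lead to the
complete list for a given Hilbert space. For $2\leq M\leq N$ and
$1\leq q\leq(M-1)(N-1)$ define
\begin{equation}
\tau(q)=
\begin{cases}
\lceil2\sqrt q\,\rceil, & q\leq(M-1)^2,\\
M-1+\lceil q/(M-1)\rceil, & q>(M-1)^2.
\end{cases} \label{tau}
\end{equation}

{\it Theorem 2}: Let $2\leq M\leq N$ and $q\geq1$. The following are
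equivalent.

(i) $(p,q)$ is the signature of $\rho^T$ for a state $\rho$ on
$C^M\otimes C^N$.

(ii) $(p,q)$ is the signature of an entanglement witness on $C^M\otimes C^N$.

(iii) $q\leq(M-1)(N-1)$ and $1+\tau(q)\leq p\leq MN-q$.

\noindent The number of such pairs is
\begin{equation}
\binom M2(N-1)^2+\binom M3. \label{count}
\end{equation}

{\it Proof}: Put $\mu=M-1$ and $\nu=N-1$. We first check that, with $s$ and $t$
integers,
\begin{equation}
\tau(q)=\min\{s+t:\ 1\leq s\leq\mu,\ 1\leq t\leq\nu,\ st\geq q\}. \label{min}
\end{equation}
We always have $s+t\geq\lceil2\sqrt q\,\rceil$. For $q\leq\mu^2$ this value is
attained by $s=\lfloor\tau/2\rfloor$ and $t=\lceil\tau/2\rceil\leq\mu$, since
$st=\lfloor\tau^2/4\rfloor\geq q$. For $q>\mu^2$ the function $s+q/s$ decreases
on $1\leq s\leq\mu$. So $s+t\geq\mu+q/\mu$, and the choice $s=\mu$,
$t=\lceil q/\mu\rceil$ is optimal.

(i)$\Rightarrow$(ii) follows from (\ref{pt}).

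(ii)$\Rightarrow$(iii). Let $W$ be the witness and define $J_{x,y}$ by
(\ref{maps}). Choose $(x,y)$ so that $J=J_{x,y}$ has maximal rank $\ell$ and
$W\ket{x,y}\neq0$. Both conditions hold on open dense sets. Define $E_1$ and
$E_2$ as in Step 3, and put $s=M-\dim E_1$, $t=N-\dim E_2$. As in (\ref{lp})
and (\ref{key}), $\ell\leq p$ and $q\leq st$. Since $(x,-y)\in\ker J$, we have
$s\leq\mu$ and $t\leq\nu$. The space $E_1\oplus E_2$ contains $\ker J$, and it
also contains the vector $(x,0)\notin\ker J$. Hence
\begin{equation}
M+N-\ell\leq\dim E_1+\dim E_2-1,
\end{equation}
that is, $1+s+t\leq\ell\leq p$. Now (\ref{min}) gives (iii).

(iii)$\Rightarrow$(i). Let $s$ and $t$ attain the minimum in (\ref{min}). Put
$a=s+1$, $b=t+1$ and $p_0=\min(p,ab-q)$. Then $p_0\geq a+b-1$, so Lemma 3 gives
a $\sigma$ on $C^a\otimes C^b$ such that $\sigma^T$ has signature $(p_0,q)$.
Since $p-p_0\leq MN-ab$, we can add to $\sigma$ the projectors onto $p-p_0$
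basis vectors $\ket{i,j}$ outside $C^a\otimes C^b$. After normalization this is
the required state.

It remains to count. Each $q\leq\mu\nu$ allows $MN-q-\tau(q)\geq1$ values of
$p$. For $1\leq j\leq\mu$, the function $\tau$ takes the value $2j-1$ exactly
$j-1$ times and the value $2j$ exactly $j$ times. For $\mu<j\leq\nu$ it takes
the value $\mu+j$ exactly $\mu$ times. Summing,
\begin{equation}
\sum_{q=1}^{\mu\nu}\tau(q)=\mu^2\nu+\frac{\mu\nu(\nu+1)}2-\frac{\mu^3-\mu}6 .
\end{equation}
Subtracting this from $\mu\nu(\mu+1)(\nu+1)-\mu\nu(\mu\nu+1)/2$ leaves
$\mu(\mu+1)\nu^2/2+(\mu^3-\mu)/6$, which is (\ref{count}).

Q. E. D.

Let us look at some special cases.

1) For $M=2$ the condition is $q+2\leq p\leq2N-q$. This is the list of
\cite{shen}.

2) For $M=N=3$ the least values of $p$ for $q=1,2,3,4$ are $3,4,5,5$. This
gives the thirteen signatures of \cite{feng,liang}. By Theorem 1, all of them
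except $(3,1)$ and $(4,2)$ occur with both reduced states of full rank.

3) For $M=N=4$ the least values of $p$ for $q=1,\dots,9$ are
$3,4,5,5,6,6,7,7,7$.

4) By (\ref{min}), every bi-partite witness $W$ has $p\geq1+2\sqrt q$. So
\begin{equation}
q\leq\frac{(p-1)^2}4\qquad\text{and}\qquad
q\leq\big(\sqrt{\rank W}-1\big)^2,
\end{equation}
whatever the dimensions are. The second inequality is (\ref{old}) for $M=N$,
with the rank of $W$ in place of the dimension $N^2$.

The first values of (\ref{count}) are given in the following table.
\[
\begin{tabular}{c|cccccc}
$M\backslash N$ & 2 & 3 & 4 & 5 & 6 & 7\\ \hline
2 & 1 & 4 & 9 & 16 & 25 & 36\\
3 & & 13 & 28 & 49 & 76 & 109\\
4 & & & 58 & 100 & 154 & 220\\
5 & & & & 170 & 260 & 370\\
6 & & & & & 395 & 560\\
7 & & & & & & 791
\end{tabular}
\]

\section{Schmidt number witnesses and multipartite witnesses}

Other kinds of entanglement are detected by operators that are nonnegative on
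other sets of vectors. We now show that the signature problem for such
operators reduces to a finite problem, and we work out the three most common
cases.

Let $\mathcal H=C^{d_1}\otimes\cdots\otimes C^{d_L}$, where $L\geq2$ and all
$d_j\geq2$. Let $X\subseteq\mathcal H$ be the union of the images of finitely
many homogeneous maps $\Phi^\alpha$, and assume that $gX=X$ for every
invertible local operator $g=g_1\otimes\cdots\otimes g_L$. We call a Hermitian
operator $W$ {\it $X$-positive} if $\bra\psi W\ket\psi\geq0$ for all
$\psi\in X$. For a linear map $P$ on $\mathcal H$ with kernel $K$, put
\begin{equation}
\delta(K)=\dim\overline{P(X)}=\max_{\alpha,z}\rank(P\,d\Phi^\alpha_z).
\label{delta}
\end{equation}
Here the long bar denotes closure. The two expressions agree by (F1), and the
last one depends on $P$ only through $K$.

We label the basis of $\mathcal H$ by multi-indices $i=(i_1,\dots,i_L)$ with
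$0\leq i_j<d_j$, and write $e_j$ for the $j$th unit multi-index. A
{\it staircase} is a set $\Lambda$ of multi-indices such that $i\in\Lambda$ and
$i_j>0$ imply $i-e_j\in\Lambda$. We write $\delta_\Lambda$ for (\ref{delta})
when $P$ is the orthogonal projector onto the span of the $\ket i$ with
$i\in\Lambda$.

{\it Theorem 3}: There is an $X$-positive operator of signature $(p,q)$ if and
only if there is a staircase $\Lambda$ with $|\Lambda|=p+q$ and
$\delta_\Lambda\leq p$.

The proof applies to $\ker W$ the shifting technique of extremal set theory
\cite{ekr}, which also underlies the theory of generic initial ideals
\cite{eisenbud}.

{\it Proof}: Let $\Lambda$ be such a staircase. Let $V$ be the span of the
$\ket i$ with $i\in\Lambda$, and let $Y$ be the closure of the projection of
$X$ onto $V$. By (F2), some $q$-dimensional subspace $V_-\subseteq V$ meets $Y$
only in $0$. Let $P_-$ project onto $V_-$, and let $P_+$ project onto its
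orthogonal complement in $V$. The unit vectors of $Y$ form a compact set, so
there is an $\epsilon>0$ with $\|P_+y\|^2\geq\epsilon\|y\|^2$ on $Y$. Then
$P_+-\epsilon P_-$ is $X$-positive and has signature $(p,q)$.

Conversely, let $W$ be $X$-positive with signature $(p,q)$. Let $\mathcal K$ be
the family of subspaces $K$ of codimension $p+q$ with $\delta(K)\leq p$. It
contains $\ker W$ by Lemma 1. It is invariant under invertible local operators
$g$, because $Pg^{-1}$ has kernel $gK$ and $Pg^{-1}(X)=P(X)$. It is also closed
under limits of subspaces. Indeed, we may take for $P$ the orthogonal projector
onto $K^\perp$, and each condition $\rank(P\,d\Phi^\alpha_z)\leq p$ is closed
in $P$.

Give $\ket i$ the weight $w(i)=\sum_ji_jD^j$, where $D=\max_jd_j$. The weights
are distinct, and $G_t\ket i=t^{w(i)}\ket i$ defines an invertible local
operator for $t>0$. The leading term of a vector is the basis vector of largest
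weight that occurs in it. By Gaussian elimination, every subspace $K$ has a
basis with distinct leading terms. For any such basis, $G_tK$ converges to the
span of these leading terms as $t\to\infty$. So $\mathcal K$ contains a
subspace of the form $K_S={\rm span}\{\ket i:i\in S\}$. Among all $S$ with
$K_S\in\mathcal K$, choose one of largest total weight.

Suppose that the complement of $S$ is not a staircase. Then there are $i\in S$
and $j$ such that $i+e_j$ is a multi-index outside $S$. Put $h=i_j$, and let
$g$ act as $I+\ket{h+1}\bra h$ on particle $j$. Let $S'$ be the nonempty set of
all $k\in S$ with $k_j=h$ and $k+e_j\notin S$. The subspace $gK_S$ has the
basis
\begin{equation}
\ket k+\ket{k+e_j}\quad(k\in S'),\qquad\ket k\quad(k\in S\setminus S').
\end{equation}
Here we used that $\ket k=g\ket k-g\ket{k+e_j}$ when $k_j=h$ and $k+e_j\in S$.
The leading terms of this basis are distinct, so their span belongs to
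$\mathcal K$. Their total weight exceeds that of $S$, which is a contradiction.
So the complement of $S$ is the required staircase.

Q. E. D.

We say that a multi-index {\it crosses} a bipartition of the particles if it
has a nonzero entry on each side.

{\it Theorem 4}: Let $q\geq1$ and $p+q\leq\dim\mathcal H$.

(a) Let $X$ be the set of vectors of Schmidt rank at most $k$ in
$C^M\otimes C^N$, where $1\leq k<\min(M,N)$. An $X$-positive operator of
signature $(p,q)$ exists if and only if there are integers $1\leq s\leq M-k$
and $1\leq t\leq N-k$ with
\begin{equation}
p\geq k(k+s+t),\qquad q\leq st. \label{schmidt}
\end{equation}

(b) Let $X$ be the set of fully product vectors. An $X$-positive operator of
signature $(p,q)$ exists if and only if there are integers $1\leq a_j\leq d_j$
with
\begin{equation}
p\geq1+\sum_j(a_j-1),\qquad q\leq\prod_ja_j-1-\sum_j(a_j-1). \label{multi}
\end{equation}

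(c) Let $X$ be the set of vectors that are product across some bipartition. An
$X$-positive operator of signature $(p,q)$ exists if and only if there is a
staircase of size $p+q$ such that each bipartition is crossed by at least $q$
of its elements. In particular, every witness of genuine $L$-partite
entanglement has at least $2L-1$ positive eigenvalues, and the signature
$(2L-1,1)$ occurs for all local dimensions.

{\it Proof}: Raising eigenvalues preserves $X$-positivity. So if the signature
$(p_0,q_0)$ occurs, then so does every $(p,q)$ with $p\geq p_0$, $q\leq q_0$
and $p+q\leq\dim\mathcal H$. For sufficiency in (a) and (b) it is therefore
enough to treat the case of equality in (\ref{schmidt}) and (\ref{multi}).

(a) Take for $\Lambda$ the $(k+s)\times(k+t)$ rectangle. The matrices of this
size with rank at most $k$ form a cone of dimension $k(k+s+t)=|\Lambda|-st$
\cite{harris}. So Theorem 3 gives sufficiency.

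For necessity, let $\Lambda$ be the staircase given by Theorem 3. The set $X$
is the image of $\Phi=\sum_{l=0}^{k-1}x_l\otimes y_l$. At the point
$x_l=\ket l$, $y_l=\ket l$, the range of $d\Phi$ is spanned by the $\ket{i,j}$
with $\min(i,j)<k$. Hence at most $p$ elements of $\Lambda$ have
$\min(i,j)<k$, and at least $q$ have $i,j\geq k$. Let $s$ be the number of
$i\geq k$ with $(i,k)\in\Lambda$, and let $t$ be the number of $j\geq k$ with
$(k,j)\in\Lambda$. Since $\Lambda$ is a staircase, $1\leq q\leq st$. For the
same reason $\Lambda$ contains all $(i,j)$ with $i<k+s$, $j<k$ and all $(i,j)$
with $i<k$, $j<k+t$. These are $k(k+s+t)$ elements, so $p\geq k(k+s+t)$.

(b) Take for $\Lambda$ the $a_1\times\cdots\times a_L$ box. The product vectors
of this format form a cone of dimension $1+\sum_j(a_j-1)$, which gives
sufficiency.

For necessity, let $\Lambda$ be given by Theorem 3, and let $a_j-1$ be the
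largest $j$th entry that occurs in it. Then $p+q\leq\prod_ja_j$. At the point
where all $x_j=\ket0$, the range of the differential of
$x_1\otimes\cdots\otimes x_L$ is spanned by the $\ket i$ with at most one
nonzero entry. The staircase contains $1+\sum_j(a_j-1)$ of these, so this
number is at most $p$. Both inequalities in (\ref{multi}) follow.

(c) Fix a nonempty staircase $\Lambda$ and a bipartition, and split each
multi-index as $(\xi,\eta)$ accordingly. The projection of $x\otimes y$ has the
coordinates $x_\xi y_\eta$ with $(\xi,\eta)\in\Lambda$. Those with $\xi=0$ or
$\eta=0$ have independent differentials at $x=\ket0$, $y=\ket0$. The others are
rational functions of them, since
$x_\xi y_\eta=(x_\xi y_0)(x_0y_\eta)/(x_0y_0)$ and
$(\xi,0),(0,\eta)\in\Lambda$. So the maximal rank of the differential is the
number of elements of $\Lambda$ that do not cross the bipartition. The
criterion now follows from Theorem 3.

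Let $\Lambda$ satisfy the criterion, and join two particles $j\neq j'$ by an
edge if $e_j+e_{j'}\in\Lambda$. Each bipartition is crossed by an element of
$\Lambda$, and hence by an edge. So the graph is connected. Take a spanning
tree and separate one of its leaves from the other particles. This bipartition
is not crossed by $0$, by the $L$ elements $e_j$, or by the $L-2$ other edges
of the tree. Hence $p\geq2L-1$. Finally, the staircase that consists of $0$,
the $e_j$ and the $e_j+e_{j+1}$ has $2L$ elements and satisfies the criterion
with $q=1$.

Q. E. D.

Part (a) refines the known bound $q\leq(M-k)(N-k)$ \cite{sarbicki,kribs}. Part
(b) refines the known bound on $q$ for multipartite witnesses
\cite{partha,wang}, which corresponds to $a_j=d_j$. The operators in (a) are
the Choi matrices of the $k$-positive maps that are not completely positive.
By (\ref{schmidt}), such a matrix $W$ satisfies
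\begin{equation}
p\geq k^2+2k\sqrt q,\qquad\rank W\geq(k+\sqrt q)^2
\end{equation}
in all dimensions. This strengthens the theorem of Timoney \cite{timoney},
which in our notation says that $\rank W\geq(k+1)^2$.

\section{Summary}

We have determined which numbers of positive and negative eigenvalues the
partial transposition of a bi-partite state can have. For reduced states of
ranks $m$ and $n$, the answer is given by $p\geq\max(m,n)$, $p+q\leq mn$ and
$q\leq(p-m)(p-n)$, and every allowed pair comes with an explicit state. On a
fixed Hilbert space, general witnesses have no signatures beyond those of
partial transpositions. So the inertia of a witness can never show that it is
indecomposable. For Schmidt number witnesses and multipartite witnesses, the
problem reduces to counting the elements of a staircase.

Two questions are not addressed by these results. One is which signatures of
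$\rho^T$ are possible when the rank of $\rho$ is prescribed as well. The other
concerns the sizes of the eigenvalues. The negative eigenvalues in Lemma 3 come
from a small perturbation, and we do not know how large the negativity can be
for a given signature.

\end{document}
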